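\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bg}{\mathbf{\Gamma}}
\newcommand{\gc}{\mathcal{GC}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\upA}{\bar{\mathcal{A}}_{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
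\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\title{Generalized cluster structures on $D(\GL_n)$\\ for aperiodic Belavin--Drinfeld pairs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voloshyn showed that every aperiodic oriented pair of Belavin--Drinfeld triples gives rise to a regular and complete generalized cluster structure on the Drinfeld double of $\GL_n$, compatible with the associated Poisson brackets. We deduce this theorem directly from the standard case, using one computation in $\SL_2$, a volume form and an isotropic subalgebra. The argument does not need the pair to be oriented.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper is motivated by the \emph{GSV conjecture} of Gekhtman, Shapiro and Vainshtein~\cite{conj,plethora}:
\begin{quote}
\emph{For each Belavin--Drinfeld bracket on a simple complex Lie group, the ring of regular functions on the group carries a generalized cluster structure compatible with that bracket.}
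\end{quote}
Voloshyn~\cite{vol} proved an analogue of the conjecture for a large family of brackets on the double $D(\GL_n)=\GL_n\times\GL_n$. Our purpose is to give a short proof of his theorem.

\paragraph{Progress on the GSV conjecture.} The following results are the closest to ours.
\begin{itemize}
\item The double with the standard bracket was treated in~\cite{double}.
\item Aperiodic oriented Belavin--Drinfeld data were treated in~\cite{plethora} for the group itself, and then in~\cite{vol} for the double.
\item A rational Poisson map from the standard bracket on a simple group to an arbitrary Belavin--Drinfeld bracket was found in~\cite{unified}. It was used there to reprove the results of~\cite{plethora} without the orientation assumption. Related Poisson maps appear in~\cite{dual,gsv26,lv}, and Eisner and Stella~\cite{es} applied the map of~\cite{unified} to symplectic groups.
\item A general method for moving regularity and completeness along birational maps was developed in~\cite{starfish}.
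\end{itemize}

\paragraph{Belavin--Drinfeld triples.} Let $n\ge2$, and label the simple roots of $\GL_n$ by $\Pi:=[1,n-1]$. A \emph{BD triple} $\bg=(\Gamma_1,\Gamma_2,\gamma)$ is an isometry $\gamma:\Gamma_1\to\Gamma_2$ between subsets of $\Pi$ that is nilpotent, that is, has no periodic points. Put $k_{\bg}:=|\Pi\setminus\Gamma_1|$. Let $\cH_{\bg}$ be the identity component of the group of diagonal matrices in $\SL_n$ on which the roots $i$ and $\gamma(i)$ agree for all $i\in\Gamma_1$. It is a torus of dimension $k_{\bg}$. A pair $(\bg^r,\bg^c)$ of BD triples is \emph{aperiodic} if $\gamma_c^{-1}w_0\gamma_rw_0$ is nilpotent, where $w_0(i)=n-i$. It is \emph{oriented} if both maps satisfy $\gamma(i+1)=\gamma(i)+1$ whenever the two sides are defined, and \emph{trivial} if both maps are empty.

\paragraph{Main result and the outline of the paper.} For oriented pairs, the next statement is Theorem~1.1 of~\cite{vol}.

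\begin{theorem}\label{t:main}
For every aperiodic pair $\bg=(\bg^r,\bg^c)$ of BD triples, $D(\GL_n)$ carries a generalized cluster structure $\gc(\bg)$ with the following properties.
\begin{enumerate}[(i)]
\item It has $k_{\bg^r}+k_{\bg^c}+n+1$ stable variables, and its extended exchange matrix is of full rank.
\item It is regular, and its upper cluster algebra $\upA(\gc(\bg))$ equals $\cO(D(\GL_n))$.
\item Left multiplication by $\cH_{\bg^r}$, right multiplication by $\cH_{\bg^c}$ and rescaling of the two factors of $D(\GL_n)$ induce a global toric action of $(\C^*)^{k_{\bg^r}+k_{\bg^c}+2}$ on $\gc(\bg)$.
\item It is compatible with every Poisson bracket on $D(\GL_n)$ associated with $\bg$.
\end{enumerate}
\end{theorem}

As in~\cite{vol}, we take as known the case of the standard bracket and the general theory of generalized cluster structures, both from~\cite{double}. They are recalled in Section~\ref{s:back}. No result of \cite{vol,plethora,unified,starfish} is used. The initial seed is built in Section~\ref{s:descr}. Regularity, completeness and the toric action are the subjects of Sections~\ref{s:reg}--\ref{s:tor}. Sections~\ref{s:logcan} and~\ref{s:compat} deal with the bracket and finish the proof, and Section~\ref{s:ex} contains two examples.

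\paragraph{A rough description of the proof.} The proof in~\cite{vol} relies on the block matrices of~\cite{plethora}, together with their determinantal identities and Poisson brackets. Completeness is obtained by an induction on the number of roots, whose base requires several explicit mutation sequences. Compatibility is checked block by block. The later methods of~\cite{unified,starfish} shorten parts of this scheme, but the newly mutable variables still have to be examined separately, at least in the case of a single root.

We transport the standard seed along a single birational map $\cU$ and unfreeze one variable for each root of $\Gamma_1^r$ and $\Gamma_2^c$. Three observations then suffice.
\begin{enumerate}[1)]
\item Each unfrozen variable comes with an action of $\SL_2$ that moves a generic point onto its zero divisor. A $2\times2$ factorization therefore gives the orders of all variables along this divisor, as well as the new exchange relation.
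\item The logarithmic volume form of the cluster does not vanish along the divisor. Hence the mutated cluster is a coordinate system there, which gives completeness.
\item The map $\cU$ is Poisson because the subalgebra $\mathfrak g^*$ of the double is isotropic. This makes the initial cluster log-canonical, and compatibility then follows from regularity and completeness.
\end{enumerate}
There is no induction on the pair and no mutation sequence, and no bracket of two cluster variables has to be computed.

\paragraph{Sources of the ideas.} The map $\cU$ is the counterpart for the double of the map from~\cite{unified}, and the plan of pulling back the standard seed along a Poisson map is taken from there. Versions of $\cU$ that add one root appear in~\cite{plethora,vol}. Our recursion~\eqref{eq:Xi} imitates the Laplace expansion of the block matrices of~\cite{plethora}, and~\eqref{eq:ynew} is modelled on the exchange relations of~\cite{plethora,vol}. The rescaling~\eqref{eq:x} is a quasi-isomorphism in the sense of Fraser~\cite{fraser}, used as in~\cite{unified,starfish,es}; the term ``marked'' is from~\cite{starfish}. Testing membership in an upper cluster algebra divisor by divisor goes back to the Starfish lemma~\cite{fp}; see also~\cite{ckq}. The mutation invariance of the volume form is a basic point of~\cite{ghk}. Our contribution is the three arguments above, which replace the computations.

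\section{Background}\label{s:back}
We write $D:=D(\GL_n)$, $\cO:=\cO(D)$ and $\cF:=\C(D)$, and denote points of $D$ by $(X,Y)$. The ring $\cO$ is factorial, and its units are the nonzero scalar multiples of Laurent monomials in $\det X$ and $\det Y$. The upper and lower triangular subgroups of $\GL_n$ are $\cB_\pm$, and their unipotent radicals are $\cN_\pm$. The submatrix of $Z$ with rows $I$ and columns $J$ is $Z_I^J$.

\subsection{Generalized cluster structures}\label{s:gcs}
We follow \cite[Section~2.1]{double} and describe only the kind of initial seed that occurs below. An \emph{extended cluster} $\bx=(x_l)$ is a set of free generators of the field $\cF$. It is indexed by \emph{vertices}, each of which is \emph{mutable} or \emph{frozen} (\emph{stable}). The extended exchange matrix $\tilde B=(b_{kl})$ has a row for each mutable vertex $k$, and we record this row by the monomial
\[
y_k:=\prod_l x_l^{b_{kl}}.
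\]
One mutable vertex is \emph{special} and has multiplicity $d_k=n$; the others have $d_k=1$. It is required that
\begin{equation}\label{eq:skew}
b_{kl}/d_k=-b_{lk}/d_l\quad\text{for all mutable }k,l.
\end{equation}
If $d_k=1$, the \emph{exchange polynomial} $P_k$ is the sum of the numerator and the denominator of the reduced fraction $y_k$. At the special vertex,
\begin{equation}\label{eq:special}
y_k=\frac{c_nu_>^n}{c_0u_<^n},\qquad P_k=\sum_{m=0}^nc_mu_>^mu_<^{n-m}.
\end{equation}
Here $u_>$ and $u_<$ are mutable variables, $c_0,\dots,c_n$ are distinct frozen variables, and $c_1,\dots,c_{n-1}$ are \emph{isolated}, meaning that they occur in no $y_l$. Put $\hat p_m:=c_m^nc_0^{m-n}c_n^{-m}$.

The adjacent extended cluster $\bx_k$ is obtained by replacing $x_k$ with $x_k':=P_k/x_k$. Iterated mutations produce the generalized cluster structure. Our ground ring is the polynomial ring in the frozen variables with $c_0$ and $c_n$ inverted. For an extended cluster $\mathbf z$, let $\cL(\mathbf z)$ be the ring of Laurent polynomials in its mutable variables over the ground ring. The upper cluster algebra $\upA$ is the intersection of all the rings $\cL(\mathbf z)$. By the Laurent phenomenon it contains all cluster variables.

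An extended cluster is \emph{log-canonical} for a Poisson bracket if all $\{\log x_l,\log x_m\}$ are constant. The bracket is \emph{compatible} with the structure if every extended cluster is log-canonical.

\begin{proposition}[{\cite[Theorem~3.11, Propositions~2.5 and~2.6]{double}}]\label{p:general}
For a seed as above, the following holds.
\begin{enumerate}[(a)]
\item If $\tilde B$ has full rank, then $\upA=\cL(\bx)\cap\bigcap_k\cL(\bx_k)$, where $k$ runs over the mutable vertices.
\item Suppose that $\bx$ is log-canonical, that the $\hat p_m$ are Casimirs, and that $\{\log y_k,\log x_l\}=\lambda_k\delta_{kl}$ with all $\lambda_k\neq0$. Then $\tilde B$ has full rank and the bracket is compatible.
\item Suppose that a torus rescales the $x_l$ by characters with a weight matrix of full rank, and fixes all $y_k$ and $\hat p_m$. Then this action extends to a global toric action.
\end{enumerate}
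\end{proposition}
In~\cite{double}, part~(a) also has a rank hypothesis on the exchange coefficients. It holds here because $c_1,\dots,c_{n-1}$ are distinct isolated variables.

\subsection{Poisson brackets}\label{s:pb}
\paragraph{Lifts of BD maps.} For $i\in\Pi$, let $\rho_i:\SL_2\to\GL_n$ be the embedding in rows and columns $i,i+1$. For $I\subseteq\Pi$, the subgroups $\rho_i(\SL_2)$, $i\in I$, generate a group $\mathcal G_I$ of block diagonal matrices with blocks of determinant one. Let $\mathcal P_I:=\mathcal G_I\cN_+$ be the corresponding block triangular group. These groups $\mathcal G_I$ are simply connected, so an isometry $\theta:I\to\theta(I)$ lifts to an isomorphism $\mathcal G_I\to\mathcal G_{\theta(I)}$ that takes $\rho_i(g)$ to $\rho_{\theta(i)}(g)$. Composing it with the projection onto the diagonal blocks gives a homomorphism
\[
\tilde\theta:\mathcal P_I\to\mathcal G_{\theta(I)}.
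\]
It maps $\cN_+$ to itself. If $\theta$ is nilpotent, then some power of $\tilde\theta$ is trivial on $\cN_+$.

\paragraph{$R$-matrices.} Equip $\mathfrak g:=\mathfrak{gl}_n$ with the trace form. For $\xi\in\mathfrak g$, let $\xi_>$, $\xi_0$ and $\xi_<$ be its strictly upper, diagonal and strictly lower parts, and let $\xi_\ge:=\xi_>+\xi_0$. Given a BD triple, we also write $\gamma:\mathfrak n_+\to\mathfrak n_+$ for the differential of $\tilde\gamma$, and $\gamma^*:\mathfrak n_-\to\mathfrak n_-$ for its adjoint. The $R$-matrices of the triple are the operators
\begin{equation}\label{eq:R}
R\xi=\frac1{1-\gamma}\xi_>-\frac{\gamma^*}{1-\gamma^*}\xi_<+R_0\xi_0.
\end{equation}
Here $R_0$ is any operator on diagonal matrices with $R_0+R_0^*=1$ and $R_0(\mathsf h_i-\mathsf h_{\gamma(i)})=\mathsf h_i$ for $i\in\Gamma_1$, where $\mathsf h_i:=e_{ii}-e_{i+1,i+1}$. The operator $R$ satisfies $R+R^*=1$ and the classical Yang--Baxter equation. Equivalently,
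\[
\mathfrak g^*:=\{(R\xi,R\xi-\xi)\mid\xi\in\mathfrak g\}
\]
is a Lie subalgebra of $\mathfrak g\oplus\mathfrak g$ that is isotropic for the form $\langle u,u'\rangle-\langle v,v'\rangle$ on pairs $(u,v)$, $(u',v')$; see~\cite{bd,rs}. Formula~\eqref{eq:R} shows that
\begin{equation}\label{eq:gstar}
(w,\gamma w)\in\mathfrak g^*\ \text{ for }w\in\mathfrak n_+;\qquad v_>=\gamma u_>,\quad u_0=R_0(u_0-v_0)\ \text{ for }(u,v)\in\mathfrak g^*.
\end{equation}
In particular, $\mathfrak g^*$ is stable under conjugation by $(C,\tilde\gamma(C))$ for every $C\in\cN_+$.

\paragraph{The brackets.} Let $\nabla_Xf:=(\partial f/\partial x_{ji})_{i,j=1}^n$, and define $\nabla_Yf$ likewise. Put $E_Lf:=\nabla_Xf\cdot X+\nabla_Yf\cdot Y$ and $E_Rf:=X\nabla_Xf+Y\nabla_Yf$. The brackets associated with a pair $(\bg^r,\bg^c)$ are
\begin{equation}\label{eq:bracket}
\begin{split}
\{f_1,f_2\}={}&\langle R^cE_Lf_1,E_Lf_2\rangle-\langle R^rE_Rf_1,E_Rf_2\rangle\\
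&+\langle X\nabla_Xf_1,Y\nabla_Yf_2\rangle-\langle\nabla_Xf_1\cdot X,\nabla_Yf_2\cdot Y\rangle,
\end{split}
\end{equation}
where $R^r$ and $R^c$ are $R$-matrices of $\bg^r$ and $\bg^c$. The \emph{standard} bracket is given by the trivial pair and $R_0^r=R_0^c=\frac12$.

\subsection{The standard structure}\label{s:std}
To treat rows and columns alike, we let $s$ stand for one of the letters $r,c$ and $\bar s$ for the other. We often record the point $(X,Y)$ by the matrices
\[
X_r:=X,\qquad X_c:=Y^T.
\]
For $1\le b\le a\le n$, put $\Delta_{ab}(Z):=\det Z_{[a,n]}^{[b,b+n-a]}$. These minors are invariant under left multiplication by $\cN_+$.

The standard extended cluster $\bx^{\st}$ of~\cite{double} contains the functions $\Delta_{ab}(X_s)$, called $g_{ab}$ for $s=r$ and $h_{ba}$ for $s=c$. We denote the corresponding vertex by $(s;a,b)$. Up to signs specified in~\cite{double}, the remaining variables are the coefficients $c_1,\dots,c_{n-1}$ of $z,\dots,z^{n-1}$ in $\det(X+zY)$ and the functions
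\begin{align*}
f_{ab}&=\det\bigl[X^{[n-a+1,n]}\ \ Y^{[n-b+1,n]}\bigr]_{[n-a-b+1,n]},&&a+b<n,\\
\varphi_{ab}&=(\det X)^{m}\det\bigl[(U^0)^{[n-a+1,n]}\ \ U^{[n-b+1,n]}\ \ U^2e_n\ \cdots\ U^me_n\bigr],&&a+b\le n,
\end{align*}
where $a,b\ge1$, $U=X^{-1}Y$ and $m=n-a-b+1$.

For $i\in\Pi$, we call $(s,i):=(s;i+1,1)$ a \emph{boundary vertex}. There are $3n-1$ frozen variables: those at the boundary vertices, and $c_0=\det X,c_1,\dots,c_{n-1},c_n=\det Y$. The special vertex is $\varphi_{11}$. For it, $(u_>,u_<)=(\varphi_{21},\varphi_{12})$ if $n>2$; if $n=2$, the variables $g_{22}$ and $h_{22}$ take their place.

We call $f_{ab}$, $\varphi_{ab}$, $c_m$, $g_{aa}$ and $h_{aa}$ the \emph{core} variables. Only four features of the standard seed will be needed. The first two are clear from the formulas. The last two are read off the quiver in \cite[Section~3.2]{double}, where an arrow $k\to l$ means that $b_{kl}>0$.
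\begin{enumerate}[(S1)]
\item The core variables are invariant under $(X,Y)\mapsto(N_+XN_-,N_+YN_-)$ for $N_\pm\in\cN_\pm$.
\item All variables are semi-invariant under $(X,Y)\mapsto(z_rt_rXt_c,z_ct_rYt_c)$, for invertible diagonal matrices $t_r,t_c$ and $z_r,z_c\in\C^*$.
\item The mutable part of the quiver is connected.
\item For $i\in\Pi$, the mutable vertex $(s;i+1,2)$ sends exactly one arrow to $(s,i)$. It is not adjacent to any vertex $(\bar s;a,b)$ with $a>b$.
\end{enumerate}

\begin{theorem}[{\cite[Theorems~3.2 and~3.6, Section~6.2]{double}}]\label{t:std}
The standard seed defines a regular generalized cluster structure on $D$ with $\upA=\cO$. Together with the standard bracket, it satisfies the hypotheses of Proposition~\ref{p:general}(b).
\end{theorem}

\section{Description of $\gc(\bg)$}\label{s:descr}
Fix an aperiodic pair $\bg$. Put $\theta_r:=\gamma_r$ and $\theta_c:=\gamma_c^{-1}$, with domains $I_r:=\Gamma_1^r$ and $I_c:=\Gamma_2^c$.

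\subsection{Chains of boundary vertices}
A boundary vertex $k=(s,i)$ is \emph{marked} if $i\in I_s$. In that case its \emph{successor} is $k^+:=(\bar s,n-\theta_s(i))$. The map $k\mapsto k^+$ is injective, and aperiodicity says exactly that it has no cycles. Thus the boundary vertices split into finite \emph{chains}, and in each chain all vertices but the last are marked. The predecessor of $k$, if there is one, is denoted by $k^-$.

Write $e_{[a,b]}:=e_a\wedge\dots\wedge e_b$ and $g^{-T}:=(g^{-1})^T$.

\begin{lemma}\label{l:tau}
Let $k=(s,i)$ be marked and $j=\theta_s(i)$. There is a linear map $\tau_k:\Lambda^{n-i}\C^n\to\Lambda^j\C^n$ such that
\[
\tau_k(e_{[i+1,n]})=e_{[1,j]},\qquad\tau_k(gv)=\tilde\theta_s(g)^{-T}\tau_k(v)\quad\text{for }g\in\mathcal P_{I_s}.
\]
\end{lemma}
\begin{proof}
Let $[a,b]$ be the block of $\mathcal G_{I_s}$ that contains $i$ and $i+1$. The coordinate projection of $\Lambda^{n-i}\C^n$ onto $V:=\Lambda^{b-i}\C^{[a,b]}\wedge e_{[b+1,n]}$ intertwines $g\in\mathcal P_{I_s}$ with its block diagonal part. The $\mathcal G_{I_s}$-module $V$ is irreducible. Its lowest vector $e_{[i+1,n]}$ has weight $-\varpi_i$, the negative of the $i$th fundamental weight. When $\mathcal G_{I_s}$ acts on $\Lambda^j\C^n$ through $g\mapsto\tilde\theta_s(g)^{-T}$, the vector $e_{[1,j]}$ is also a lowest vector of weight $-\varpi_i$, so it generates a copy of $V$. Compose the projection with this embedding.
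\end{proof}

For each boundary vertex $k=(s,i)$, define a polynomial map $\Xi_k:D\to\Lambda^{n-i}\C^n$ by recursion along the chains:
\begin{equation}\label{eq:Xi}
\Xi_k:=\begin{cases}X_s\,\tau_{k^-}(\Xi_{k^-})&\text{if $k$ has a predecessor},\\ X_s\,e_{[1,n-i]}&\text{otherwise}.\end{cases}
\end{equation}
Let $\psi_k\in\cO$ be the coefficient of $e_{[i+1,n]}$ in $\Xi_k$. We agree that $\psi_{k^-}=1$ if $k$ has no predecessor.

\subsection{The birational map $\cU$}
A generic $Z\in\GL_n$ factors uniquely as $Z=A(Z)W_0B$, where $A(Z)\in\cN_+$, $B\in\cB_+$ and $W_0$ is the antidiagonal permutation matrix. Then
\begin{equation}\label{eq:A}
Ze_{[1,n-i]}=\Delta_{i+1,1}(Z)\,A(Z)e_{[i+1,n]}.
\end{equation}
For $a\le i$, the entry $A(Z)_{a,i+1}$ is the coefficient of $e_a\wedge e_{[i+2,n]}$ in $A(Z)e_{[i+1,n]}$. Put
\[
N_s(Z):=\tilde\theta_s(A(Z))\in\cN_+.
\]
This matrix involves only the columns $i+1$ of $A(Z)$ with $i\in I_s$. It is therefore a polynomial in the vectors $Ze_{[1,n-i]}/\Delta_{i+1,1}(Z)$, $i\in I_s$. Consider the open subsets
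\[
\cM:=\{(Z_r,Z_c)\mid\Delta_{i+1,1}(Z_s)\ne0\text{ for marked }(s,i)\},\qquad D^\circ:=\{\psi_k\neq0\text{ for marked }k\}
\]
of $D$. Define morphisms $p,q:\cM\to D$ by
\[
p(Z_r,Z_c)_s:=N_s^{-1}Z_s,\qquad q(Z_r,Z_c)_s:=Z_sN_{\bar s}^T,\qquad\text{where }N_s:=N_s(Z_s).
\]

\begin{proposition}\label{p:pq}
The map $p$ is an automorphism of $\cM$, and $q$ is an isomorphism of $\cM$ onto $D^\circ$. For each boundary vertex $k=(s,i)$, we have at the point $q(Z_r,Z_c)$
\begin{equation}\label{eq:XiZ}
\Xi_k=\psi_{k^-}\,Z_se_{[1,n-i]},\qquad\psi_k=\psi_{k^-}\,\Delta_{i+1,1}(Z_s).
\end{equation}
\end{proposition}
\begin{proof}
For $H\in\cN_+$ we have $N_s(HW)=\tilde\theta_s(H)N_s(W)$. Hence $W=N_s(Z)^{-1}Z$ if and only if $Z=HW$ for some $H\in\cN_+$ with $H=\tilde\theta_s(H)N_s(W)$. By nilpotency, this equation has the unique solution
\begin{equation}\label{eq:H}
H_s(W):=\cdots\tilde\theta_s^2(N_s(W))\,\tilde\theta_s(N_s(W))\,N_s(W).
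\end{equation}
This proves the claim about $p$.

The first formula in~\eqref{eq:XiZ} implies the second, and we prove it along each chain. If $k$ has no predecessor, then $n-i\notin\theta_{\bar s}(I_{\bar s})$. So $N_{\bar s}^T$ fixes $e_{[1,n-i]}$, and the formula holds. Suppose that it holds for a marked $k$, and let $j=\theta_s(i)$. Then $\Xi_k=\psi_kA(Z_s)e_{[i+1,n]}$ by~\eqref{eq:A}, and Lemma~\ref{l:tau} gives
\[
\Xi_{k^+}=Z_{\bar s}N_s^T\cdot\psi_kN_s^{-T}e_{[1,j]}=\psi_kZ_{\bar s}e_{[1,j]}.
\]

By~\eqref{eq:XiZ}, $q$ maps $\cM$ into $D^\circ$, and $N_s$ is a polynomial in the vectors $\Xi_k/\psi_k$ for marked $k=(s,i)$. The formula $Z_s=X_sN_{\bar s}^{-T}$ thus defines a morphism $q':D^\circ\to D$ with $q'q=\mathrm{id}$. In particular $q$ is injective, so its image is dense. The identities $\Delta_{i+1,1}(Z_s)=\psi_k/\psi_{k^-}$ therefore hold on all of $D^\circ$. They show that $q'$ takes values in $\cM$, and then $qq'=\mathrm{id}$ by density.
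\end{proof}

Define $\cU:=q\circ p^{-1}:\cM\xrightarrow{\sim}D^\circ$. In the original coordinates,
\begin{equation}\label{eq:U}
\cU(X,Y)=(HXK,HYK),\qquad H:=H_r(X)\in\cN_+,\quad K:=H_c(Y^T)^T\in\cN_-.
\end{equation}
From now on we use $q^{-1}$ to regard $Z_s$ and $N_s$ as regular matrix functions on $D^\circ$. The ring $\cO(\cM)$ is a polynomial ring with some irreducible minors inverted, and $\det Z_s=\det X_s$. Hence, by~\eqref{eq:XiZ},
\begin{equation}\label{eq:units}
\text{every unit of $\cO(D^\circ)$ is a unit of $\cO$ times a Laurent monomial in the marked $\psi_k$.}
\end{equation}

\subsection{The initial seed}\label{s:seed}
\paragraph{The extended cluster.} Transport the standard variables by setting $\tilde x_l:=x_l^{\st}\circ\cU^{-1}$. Then $\tilde x_{(s;a,b)}=\Delta_{ab}(Z_s)$. By (S1) and~\eqref{eq:U}, $\tilde x_l=x_l^{\st}$ for the core vertices. Define
\begin{equation}\label{eq:x}
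x_{(s;a,b)}:=\psi_{(s,a-b)^-}\,\Delta_{ab}(Z_s)\quad\text{for }a>b,\qquad x_l:=x_l^{\st}\quad\text{for core }l.
\end{equation}
By~\eqref{eq:XiZ}, $x_k=\psi_k$ for a boundary vertex $k$, and this is the product of the $\tilde x_l$ along the chain up to and including $k$. Thus each ratio $x_l/\tilde x_l$ is either $1$ or a marked variable. It follows that $\bx=(x_l)$ and $\tilde\bx=(\tilde x_l)$ generate the same group of Laurent monomials, and so do their marked members. In particular, $\bx$ freely generates $\cF$.

\paragraph{The exchange matrix.} Call the mutable vertices of the standard seed \emph{old}. We declare the old and the marked vertices mutable, and all others frozen. For an old vertex $l$, put $y_l:=y_l^{\st}\circ\cU^{-1}$. For a marked vertex $k=(s,i)$ with $j=\theta_s(i)$, put
\begin{equation}\label{eq:ynew}
y_k:=\frac{\Delta_{i1}(Z_s)\,\Delta_{i+2,2}(Z_s)}{\Delta_{i+1,1}(Z_s)\,\Delta_{i+1,2}(Z_s)}\cdot\frac{\Delta_{n,j+1}(Z_{\bar s})}{\Delta_{nj}(Z_{\bar s})},\qquad\text{where }\Delta_{n+1,2}:=1.
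\end{equation}
The matrix $\tilde B$ is obtained by writing these functions as Laurent monomials in $\bx$. Passing from $\tilde\bx$ to $\bx$ changes only the exponents at marked vertices. This has three consequences.
\begin{itemize}
\item The data~\eqref{eq:special} at the special vertex involve only core variables, so they are the same as in the standard seed. The variables $c_1,\dots,c_{n-1}$ remain isolated.
\item Let $l$ be old. Then $b_{lm}=b_{lm}^{\st}$ for all unmarked $m$. Hence $x_l'$ differs from $\tilde x_l':=(x_l^{\st})'\circ\cU^{-1}$ by a Laurent monomial in the marked variables.
\item If $k=(s,i)$ is marked and $m=(s;i+1,2)$, then $b_{km}=-1$.
\end{itemize}
Condition~\eqref{eq:skew} will be proved in Proposition~\ref{p:compat}. Until then we use only $P_k$, $x_k'$ and the rings $\cL(\bx)$ and $\cL(\bx_k)$, whose definitions do not depend on it.

\section{Regularity}\label{s:reg}
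Fix a marked vertex $k=(s,i)$ and put $j:=\theta_s(i)$. Let $g\in\SL_2$ act on $D$ by
\[
\sigma(g):\quad X_s\mapsto\rho_i(g)X_s,\qquad X_{\bar s}\mapsto X_{\bar s}\,\rho_j(g)^T.
\]
Note that $\rho_j(g)^T$ fixes $e_{[1,j']}$ for $j'\ne j$. Induction along the chains, using~\eqref{eq:Xi} and Lemma~\ref{l:tau}, gives
\begin{equation}\label{eq:equiv}
\Xi_{(s,a)}\circ\sigma(g)=\rho_i(g)\,\Xi_{(s,a)},\qquad\Xi_{(\bar s,a)}\circ\sigma(g)=\Xi_{(\bar s,a)}\qquad(a\in\Pi).
\end{equation}
Consequently $N_{\bar s}$ is invariant, and so is $\psi_l$ for every boundary vertex $l\neq k$.

Let $t$ be an indeterminate and $\ell:=\left[\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right]$. For $f\in\cF$, write $f^{(t)}:=f\circ\sigma(\ell)\in\cF(t)$. Let $\chi\in\cO$ be the coefficient of $e_i\wedge e_{[i+2,n]}$ in $\Xi_k$, and put
\[
\alpha:=\chi/\psi_k=A(Z_s)_{i,i+1}\neq0,\qquad\eps:=1+t\alpha.
\]
Then $\chi^{(t)}=\chi$ and $\psi_k^{(t)}=\eps\psi_k$. Define $\nu_k(f)$ to be the order of $f^{(t)}$ at $\eps=0$, that is, at $t=-1/\alpha$. This is a valuation on $\cF$. It is nonnegative on $\cO$, and $\nu_k(\psi_l)=\delta_{kl}$.

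\begin{lemma}\label{l:prime}
The function $\psi_k$ is irreducible in $\cO$, and $\nu_k$ is the order of vanishing along $\{\psi_k=0\}$.
\end{lemma}
\begin{proof}
A factor $f$ of $\psi_k$ is invertible on $D^\circ$. By~\eqref{eq:units}, it is a unit of $\cO$ times a product $\prod\psi_l^{e_l}$ over marked $l$. Here $e_l=\nu_l(f)$ lies between $0$ and $\nu_l(\psi_k)=\delta_{kl}$. So $f$ is a unit or an associate of $\psi_k$, and $\psi_k$ itself is not a unit because $\nu_k(\psi_k)=1$.

Now let $f\in\cO$ and $\nu_k(f)>0$. The polynomial $f^{(t)}\in\cO[t]$ has constant term $f$ and vanishes at $t=-\psi_k/\chi$. Clearing denominators, we see that $\psi_k$ divides $f\chi^d$ for some $d$. It does not divide $\chi$, since $\nu_k(\chi)=0$. Hence it divides $f$.
\end{proof}

\begin{lemma}\label{l:flow}
We have $Z_s^{(t)}=\rho_i(\ell)Z_s$ and $Z_{\bar s}^{(t)}=Z_{\bar s}\,\rho_j(\beta)^T$, where $\beta:=\left[\begin{smallmatrix}1/\eps&0\\t&\eps\end{smallmatrix}\right]$.
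\end{lemma}
\begin{proof}
The first formula holds because $Z_s=X_sN_{\bar s}^{-T}$ and $N_{\bar s}$ is invariant. The factorization
\[
\begin{bmatrix}1&0\\t&1\end{bmatrix}\begin{bmatrix}1&\alpha\\0&1\end{bmatrix}=\begin{bmatrix}1&\alpha/\eps\\0&1\end{bmatrix}\begin{bmatrix}1/\eps&0\\t&\eps\end{bmatrix}
\]
shows that $\rho_i(\ell)A(Z_s)\rho_i(\beta)^{-1}$ lies in $\cN_+$. Since $\rho_i(\beta)W_0\in W_0\cB_+$, this matrix is $A(Z_s^{(t)})$. Applying $\tilde\theta_s$, we get $N_s^{(t)}=\rho_j(\ell)N_s\rho_j(\beta)^{-1}$. Substitute this into $Z_{\bar s}=X_{\bar s}N_s^{-T}$.
\end{proof}

\begin{lemma}\label{l:orders}
For every vertex $l$,
\begin{equation}\label{eq:orders}
\nu_k(\tilde x_l)=\begin{cases}\phantom{-}1&\text{if }l=k,\\-1&\text{if }l=(\bar s;a,b)\text{ with }a-b=n-j,\\\phantom{-}0&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $\nu_k(x_l)=\delta_{kl}$ and $\nu_k(1+y_k)\geq1$. In particular, $b_{kk}=\nu_k(y_k)=0$.
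\end{lemma}
\begin{proof}
\emph{Minors of $Z_s$.} By Lemma~\ref{l:flow}, $t$ times row $i$ is added to row $i+1$. So $\Delta_{ab}(Z_s)$ is unchanged unless $a=i+1$. Let $\alpha_b\Delta_{i+1,b}(Z_s)$ be the minor obtained from $\Delta_{i+1,b}(Z_s)$ by using row $i$ in place of row $i+1$. Then $\Delta_{i+1,b}(Z_s)$ is multiplied by $1+t\alpha_b$, and $\alpha_b^{(t)}=\alpha_b/(1+t\alpha_b)$. We have $\alpha_1=\alpha$. For $b>1$ we have $\alpha_b\neq\alpha$, since the entries of $Z_s$ are algebraically independent and only $\alpha_1$ involves the first column. So the order of $\Delta_{i+1,b}(Z_s)$ is $\delta_{b1}$.

\emph{Minors of $Z_{\bar s}$.} The columns $\mathsf z_j$ and $\mathsf z_{j+1}$ are replaced by $\mathsf z_j/\eps$ and $t\mathsf z_j+\eps\mathsf z_{j+1}$. If the column interval $[b,b+n-a]$ of $\Delta_{ab}$ contains both or neither of $j$ and $j+1$, the minor is unchanged. If the interval ends at $j$, the minor is divided by $\eps$. If it starts at $j+1$, the value at $\eps=0$ is $-1/\alpha$ times another minor of $Z_{\bar s}$, which is nonzero.

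\emph{Core variables.} The group $\cN_+\times\cN_-$ is connected and has no nontrivial characters, so it fixes every factor of an invariant function. If $\psi_k$ divided a core variable, it would thus be invariant by (S1). Then $\psi_k=\psi_k\circ\cU$ by~\eqref{eq:U}. But $\psi_k\circ\cU$ is a product of standard boundary variables, and its factor $\Delta_{i+1,1}(X_s)$ is not invariant. By Lemma~\ref{l:prime}, the core variables have order $0$.

This proves~\eqref{eq:orders}. The variables of order $-1$ are exactly those that are multiplied by $\psi_k$ in~\eqref{eq:x}, so $\nu_k(x_l)=\delta_{kl}$.

\emph{The function $y_k$.} Apply the Desnanot--Jacobi identity to $(Z_s)_{[i,n]}^{[1,n-i+1]}$, deleting its first two rows and its first and last columns. It says that the first fraction in~\eqref{eq:ynew} equals $\alpha_1-\alpha_2$. Denote the second fraction by $\kappa$. Then
\[
y_k^{(t)}=\Bigl(\frac\alpha\eps-\frac{\alpha_2}{1+t\alpha_2}\Bigr)\cdot\eps\,(t+\eps\kappa).
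\]
At $\eps=0$ this equals $\alpha t=-1$.
\end{proof}

\begin{proposition}\label{p:reg}
All $x_l$, and all $x_l'$ for mutable $l$, belong to $\cO$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:prime},
\begin{equation}\label{eq:O}
\cO=\{f\in\cO(D^\circ)\mid\nu_k(f)\ge0\text{ for all marked }k\}.
\end{equation}
The functions in question are regular on $D^\circ$: for $x_l'$ with $l$ old this follows from Theorem~\ref{t:std} and Section~\ref{s:seed}, and for the others it is clear. By Lemma~\ref{l:orders}, $\nu_k(x_l)\geq0$ and $\nu_k(x_l')=\nu_k(P_l)-\delta_{kl}\ge0$.
\end{proof}

\section{Completeness}\label{s:complete}
Let $\mu$ be a nonzero bi-invariant form of top degree on $D$, and put $\omega:=\bigwedge_ld\log x_l$. Since $P_k$ does not involve $x_k$, a mutation changes only the sign of this form.

\begin{lemma}\label{l:volume}
The form $\omega\cdot\prod_{l\text{ frozen}}x_l$ equals $\mu$ times a unit of $\cO$. In particular, for marked $k$, the form $\omega$ has neither a zero nor a pole along $\{\psi_k=0\}$.
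\end{lemma}
\begin{proof}
Suppose first that the pair is trivial. By Theorem~\ref{t:std}, every ring $\cL(\mathbf z)$ is the localization of $\cO$ at the mutable variables of $\mathbf z$. Thus $\Spec\cL(\mathbf z)$ is an open subset of $D$ with coordinates $\mathbf z$, and the form in question is regular and nowhere zero on it. Its ratio to $\mu$ is then a unit in every $\cL(\mathbf z)$, and hence in their intersection $\cO$.

In general, $\omega=\pm\bigwedge_ld\log\tilde x_l$. The product of the $\tilde x_l$ along a chain is the variable $x_l$ at its last vertex, which is the only frozen vertex of the chain. So our form is, up to sign, the transport by $\cU$ of the form for the trivial pair. The maps $p$ and $q$ preserve both determinants. It remains to show that they preserve $\mu$ up to units of $\cO$.

In the coordinates $Z=AW_0B$, the invariant form on $\GL_n$ is the product of a form on $\cN_+$ and a form on $\cB_+$. On each factor of $D$, the map $p$ acts by $A\mapsto\tilde\theta_s(A)^{-1}A$. This is an automorphism of the affine space $\cN_+$, so its Jacobian is constant.

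Next, write $(q^{-1})^*\mu=J\mu$, where $J$ is a unit on $D^\circ$. Take a marked $k=(s,i)$, the action $\sigma$ of Section~\ref{s:reg}, and $g=\diag(z^{-1},z)$. We have $N_s(\rho_i(g)Z)=\rho_j(g)N_s(Z)\rho_j(g)^{-1}$ and $N_{\bar s}(Z\rho_j(g))=N_{\bar s}(Z)$, so $\sigma(g)$ commutes with $q$. It also preserves $\mu$, and therefore fixes $J$. By~\eqref{eq:equiv}, it multiplies $\psi_k$ by $z$, while it fixes the other $\psi_l$ and the units of $\cO$. Hence $\psi_k$ does not occur in the factorization~\eqref{eq:units} of $J$.
\end{proof}

\begin{lemma}\label{l:chart}
Let $k$ be marked and $f\in\cL(\bx)$. Then $f\in\cL(\bx_k)$ if and only if $\nu_k(f)\geq0$.
\end{lemma}
\begin{proof}
Let $k=(s,i)$ and $m=(s;i+1,2)$, so that $b_{km}=-1$. By Lemma~\ref{l:orders}, we can write $1+y_k=x_k^ez$ with $e\ge1$ and $\nu_k(z)=0$. Then
\[
\omega=\pm\, d\log x_k\wedge d\log y_k\wedge\bigwedge_{l\ne k,m}d\log x_l=\pm\frac{x_k^{e-1}}{y_k}\,dx_k\wedge dz\wedge\bigwedge_{l\ne k,m}d\log x_l.
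\]
Lemma~\ref{l:volume} forces $e=1$. Thus $\nu_k(P_k)=1$ and $\nu_k(x_k')=0$.

All members of $\bx_k$ are now regular and nonzero at a generic point of $\{\psi_k=0\}$. The wedge product of their logarithmic differentials is $\pm\omega$, which is nonzero there, so they are local coordinates. Therefore $\bx_k$ maps the divisor $\{\psi_k=0\}$ dominantly to a hypersurface in $\Spec\cL(\bx_k)$, and $P_k$ vanishes on this hypersurface. The polynomial $P_k$ is irreducible, being linear in $x_m$ with coprime monomial coefficients. Hence an element of $\cL(\bx_k)$ has positive valuation $\nu_k$ if and only if it is divisible by $P_k$. In other words, $\nu_k$ is the $P_k$-adic valuation of $\cL(\bx_k)$. The lemma follows, because $\cL(\bx)\subseteq\cL(\bx_k)[P_k^{-1}]$.
\end{proof}

\begin{proposition}\label{p:complete}
We have $\cO=\cL(\bx)\cap\bigcap_{k\text{ mutable}}\cL(\bx_k)$.
\end{proposition}
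\begin{proof}
For the standard seed, this equality holds by Theorem~\ref{t:std} and Proposition~\ref{p:general}. Invert the standard variables at the marked vertices and transport the result by $\cU$. Localization commutes with finite intersections. Also, $x_l$ and $x_l'$ differ from $\tilde x_l$ and $\tilde x_l'$ by monomials in the marked variables. So we obtain
\[
\cO(D^\circ)=\cL(\bx)\cap\bigcap_{l\text{ old}}\cL(\bx_l).
\]
Now apply~\eqref{eq:O} and Lemma~\ref{l:chart}.
\end{proof}

\section{Toric action}\label{s:tor}
The next lemma serves both here and in the proof of compatibility.

\begin{lemma}\label{l:der}
Let $k$ be mutable, and let $\partial$ be a derivation of $\cF$ with $\partial x_l\in\C x_l$ for all $l$. Suppose that $\partial\cO\subseteq x_m^{-1}\cO$ for some $m\ne k$. Then $\partial y_k=0$. If $k$ is special, then $\partial$ also annihilates $\hat p_1,\dots,\hat p_{n-1}$.
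\end{lemma}
\begin{proof}
By Propositions~\ref{p:reg} and~\ref{p:complete}, $\partial x_k'$ is a Laurent polynomial in the members of $\bx_k$. Hence so is $\partial P_k/P_k=\partial x_k/x_k+\partial x_k'/x_k'$. On the other hand, $\partial P_k$ is a linear combination of the monomials of $P_k$. Comparing the highest and the lowest degrees in each variable, we find that $\partial P_k/P_k$ is constant. So all monomials of $P_k$ have the same eigenvalue under $\partial$. The function $y_k$, and each $\hat p_i$ in the special case, is a product of ratios of these monomials.
\end{proof}

Let the torus $\mathbb T:=\cH_{\bg^r}\times\cH_{\bg^c}\times(\C^*)^2$ act on $D$ as in (S2), that is, by $X_s\mapsto z_st_sX_st_{\bar s}$.

\begin{proposition}\label{p:tor}
The torus $\mathbb T$ rescales the $x_l$ by characters with a weight matrix of full rank, and it fixes all $y_k$ and $\hat p_m$.
\end{proposition}
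\begin{proof}
We have $A(z_st_sZt_{\bar s})=t_sA(Z)t_s^{-1}$. Conjugation by $t_s\in\cH_{\bg^s}$ commutes with $\tilde\theta_s$ on each simple root subgroup, and hence on $\cN_+$. It follows that $p$ and $q$ commute with $\mathbb T$. By (S2), the $\tilde x_l$ are semi-invariant, and therefore so are the $x_l$.

An element that fixes all $x_l$ acts trivially on $D$. Then $t_r$ and $t_c$ are scalar matrices in $\SL_n$, and they determine $z_r$ and $z_c$. There are finitely many such elements, so the weight matrix has full rank. The last claim follows from Lemma~\ref{l:der}, applied to the derivations given by the Lie algebra of $\mathbb T$.
\end{proof}

\section{Log-canonicity in the initial cluster}\label{s:logcan}
Fix any bracket~\eqref{eq:bracket} associated with $\bg$. Let $\{\cdot,\cdot\}_0$ be given by the same formula, with each $R^s$ replaced by $\tilde R^s\xi:=\xi_>+R_0^s\xi_0$.

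\begin{proposition}\label{p:poisson}
For $F_1,F_2\in\cF$, we have $\{F_1\circ\cU,F_2\circ\cU\}_0=\{F_1,F_2\}\circ\cU$.
\end{proposition}
\begin{proof}
We work at a generic point $(X,Y)$. Gradients and brackets depend only on differentials, so we apply them to covectors. For a function $F$, let $\zeta$ be the differential of $F(HXK,HYK)$ computed with $H$ and $K$ held constant. By~\eqref{eq:U},
\[
d(F\circ\cU)=\zeta+\zeta^r+\zeta^c,\qquad\zeta^r:=\langle E_R\zeta,H^{-1}dH\rangle,\quad\zeta^c:=\langle E_L\zeta,dK\,K^{-1}\rangle.
\]
Put $\xi:=E_R\zeta$ and $\eta:=E_R\zeta^r$. The subscripts $1$ and $2$ will refer to $F_1$ and $F_2$.

\emph{Step 1: separating rows from columns.} The matrix $H$ depends only on the coset $X\cB_+$. Hence $\nabla_Y\zeta^r=0$, and $\nabla_X\zeta^r\cdot X$ lies in $\mathfrak n_+$, where $\tilde R^c$ is the identity. For any covector $\zeta'$, formula~\eqref{eq:bracket} then reduces to
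\begin{equation}\label{eq:flag}
\{\zeta^r,\zeta'\}_0=\langle(1-\tilde R^r)\eta,E_R\zeta'\rangle.
\end{equation}
The matrix $K$ depends only on $\cB_-Y$, so $E_R\zeta^c\in\mathfrak n_-$. Since $1-\tilde R^r$ takes values in $\mathfrak b_-$, we get $\{\zeta_1^r,\zeta_2^c\}_0=\{\zeta_2^r,\zeta_1^c\}_0=0$.

At the point $\cU(X,Y)$ we have $E_RF=\Ad_H\xi$ and $E_LF=\Ad_K^{-1}E_L\zeta$. The last two terms of~\eqref{eq:bracket} are the same for $F_1,F_2$ as for $\zeta_1,\zeta_2$. It therefore suffices to prove the two identities
\begin{align}
\{\zeta_1+\zeta_1^r,\zeta_2+\zeta_2^r\}_0-\{\zeta_1,\zeta_2\}_0&=\langle(\tilde R^r-\Ad_H^{-1}R^r\Ad_H)\xi_1,\xi_2\rangle,\label{eq:row}\\
\{\zeta_1+\zeta_1^c,\zeta_2+\zeta_2^c\}_0-\{\zeta_1,\zeta_2\}_0&=\langle(\Ad_KR^c\Ad_K^{-1}-\tilde R^c)E_L\zeta_1,E_L\zeta_2\rangle.\label{eq:col}
\end{align}
If $R$ is the $R$-matrix of $(\gamma,R_0)$, then $R^{\mathrm{op}}\xi:=(R^*\xi^T)^T$ is that of $(\gamma^{-1},R_0^*)$. The involution $(X,Y)\mapsto(Y^T,X^T)$ turns the bracket defined by $(R^r,R^c)$ into the one defined by $((R^c)^{\mathrm{op}},(R^r)^{\mathrm{op}})$, and likewise for $\{\cdot,\cdot\}_0$. It also interchanges $H$ and $K^T$. Thus~\eqref{eq:col} is~\eqref{eq:row} for the opposite pair. We prove~\eqref{eq:row}, dropping the index $r$ from $R$ and $\gamma$.

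By~\eqref{eq:flag}, skew-symmetry and $\tilde R+\tilde R^*=1$, the left side of~\eqref{eq:row} is $\langle(1-\tilde R)\eta_1,\xi_2+\eta_2\rangle-\langle\tilde R\xi_1,\eta_2\rangle$. So we must show that
\begin{equation}\label{eq:goal}
\langle\tilde R(\xi_1+\eta_1)-\eta_1,\ \xi_2+\eta_2\rangle=\langle\Ad_H^{-1}R\Ad_H\xi_1,\ \xi_2\rangle.
\end{equation}

\emph{Step 2: using isotropy.} Put $A:=A(X)$ and $C:=HA$. Then $H=\tilde\gamma(C)$ by~\eqref{eq:H}. Since $\mathfrak g^*$ is stable under conjugation by $(C,H)$, it contains
\[
(u,v):=\bigl(\Ad_C^{-1}R\Ad_H\xi,\ \Ad_H^{-1}(R-1)\Ad_H\xi\bigr).
\]
By construction, $\Ad_H^{-1}R\Ad_H\xi=\Ad_Au$ and $\xi=\Ad_Au-v$. The $\mathfrak n_+$-valued form $w:=C^{-1}dC$ satisfies $H^{-1}dH=\gamma w$ and $w=\Ad_A^{-1}\gamma w+A^{-1}dA$. By isotropy and~\eqref{eq:gstar}, $\langle u,w\rangle=\langle v,\gamma w\rangle$. Therefore
\[
\zeta^r=\langle u,\Ad_A^{-1}\gamma w\rangle-\langle v,\gamma w\rangle=-\langle u,A^{-1}dA\rangle.
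\]
Differentiating $X=AW_0B$ shows that $A^{-1}dA$ takes the value $(\Ad_A^{-1}z)_>$ on the tangent vector $(zX,zY)$, $z\in\mathfrak g$. Hence $\eta=-\Ad_Au_<$. Using $R_0(u_0-v_0)=u_0$, we obtain
\[
\xi+\eta=\Ad_Au_\ge-v,\qquad\tilde R(\xi+\eta)-\eta=\Ad_Au-v_>.
\]
Since $(v_1)_>$ is orthogonal to $\mathfrak b_+$, the difference of the two sides of~\eqref{eq:goal} is
\begin{multline*}
\langle\Ad_Au_1-(v_1)_>,\ \Ad_A(u_2)_\ge-v_2\rangle-\langle\Ad_Au_1,\ \Ad_Au_2-v_2\rangle\\
=\langle(v_1)_>,v_2\rangle-\langle(u_1)_>,u_2\rangle.
\end{multline*}
This vanishes by isotropy, because $((u_1)_>,(v_1)_>)\in\mathfrak g^*$ by~\eqref{eq:gstar}.
\end{proof}

\begin{proposition}\label{p:logcan}
The extended cluster $\bx$ is log-canonical, the $\hat p_m$ are Casimirs, and $y_l$ is not a Casimir for any old vertex $l$.
\end{proposition}
\begin{proof}
The bracket $\{f_1,f_2\}_0$ differs from the standard one by
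\[
\langle(R_0^c-\tfrac12)(E_Lf_1)_0,(E_Lf_2)_0\rangle-\langle(R_0^r-\tfrac12)(E_Rf_1)_0,(E_Rf_2)_0\rangle.
\]
By (S2), this is constant when $f_1$ and $f_2$ are logarithms of standard variables. It vanishes when $f_1$ is $y_l^{\st}$ or $\hat p_m$: by Proposition~\ref{p:tor} for the trivial pair, these functions are invariant under left and right multiplication by diagonal matrices. So Theorem~\ref{t:std} gives all three claims for the standard seed and $\{\cdot,\cdot\}_0$. Proposition~\ref{p:poisson} transfers them to $\tilde\bx$ and $\{\cdot,\cdot\}$. Finally, the $x_l$ are monomials in $\tilde\bx$.
\end{proof}

\section{Compatibility}\label{s:compat}
\begin{proposition}\label{p:compat}
There is a constant $\lambda\ne0$ such that $\{\log y_k,\log x_l\}=\lambda d_k\delta_{kl}$ for all mutable $k$ and all $l$. Moreover, $\tilde B$ satisfies~\eqref{eq:skew}.
\end{proposition}
\begin{proof}
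The ring $\cO$ is closed under the bracket, and $\bx$ is log-canonical. So for $l\neq k$, Lemma~\ref{l:der} applies to $\partial=\{\log x_l,\cdot\}$ and gives $\{y_k,x_l\}=0$. Put $\lambda_k:=\{\log y_k,\log x_k\}$. Expanding $\{\log y_k,\log y_l\}$ in either argument, we get
\begin{equation}\label{eq:lambda}
\lambda_kb_{lk}=-\lambda_lb_{kl}\quad\text{for all mutable }k,l.
\end{equation}
Hence $\lambda_k/d_k=\lambda_l/d_l$ whenever $b_{kl}/d_k=-b_{lk}/d_l\neq0$. This condition holds for old vertices that are adjacent in the standard quiver. It also holds for a marked $k=(s,i)$ and the old vertex $l=(s;i+1,2)$. Indeed, $b_{kl}=-1$, while $b_{lk}=\nu_k(y_l)=1$ by (S4) and~\eqref{eq:orders}.

By (S3), all ratios $\lambda_k/d_k$ are thus equal to one constant $\lambda$. If $\lambda$ were zero, every $y_k$ would be a Casimir, contrary to Proposition~\ref{p:logcan}. Now~\eqref{eq:lambda} becomes~\eqref{eq:skew}.
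\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:compat}, the data of Section~\ref{s:seed} form a seed. Let $\gc(\bg)$ be the generalized cluster structure it defines; the construction does not involve $R_0^r$ or $R_0^c$. The number of stable variables is
\[
3n-1-|I_r|-|I_c|=k_{\bg^r}+k_{\bg^c}+n+1.
\]
Propositions~\ref{p:logcan} and~\ref{p:compat} verify the hypotheses of Proposition~\ref{p:general}(b) for every bracket associated with $\bg$. This gives (i) and (iv). Propositions~\ref{p:general}(a) and~\ref{p:complete} now give $\upA(\gc(\bg))=\cO$. Since the upper cluster algebra contains all cluster variables, (ii) follows. Finally, (iii) follows from Propositions~\ref{p:general}(c) and~\ref{p:tor}.
\end{proof}

\section{Selected examples}\label{s:ex}
In this section, $g_{ab}:=x_{(r;a,b)}$ and $h_{ba}:=x_{(c;a,b)}$ denote the variables of $\gc(\bg)$, while $x_{ab}$ and $y_{ab}$ are the entries of $X$ and $Y$.

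\subsection{The Cremmer--Gervais pair for $n=3$}
Let both $\gamma_r$ and $\gamma_c$ be the map $2\mapsto1$. The chains are $(r,2)\to(c,2)$ and $(c,1)\to(r,1)$. The marked variables are $g_{31}=x_{31}$ and $h_{12}=\det Y_{[1,2]}^{[2,3]}$. The recursion~\eqref{eq:Xi} gives the frozen variables
\[
h_{13}=y_{13}x_{31}-y_{23}x_{21},\qquad g_{21}=\det X_{[2,3]}^{[1,2]}\det Y_{[1,2]}^{[2,3]}-\det X_{[2,3]}^{\{1,3\}}\det Y_{[1,2]}^{\{1,3\}}.
\]
These are the determinants of the two block matrices in \cite[Section~10.1]{vol}. Formula~\eqref{eq:ynew} gives $g_{31}g_{31}'=g_{21}h_{23}+g_{32}h_{13}$, where $h_{23}=y_{23}$ and $g_{32}=x_{32}\det Y_{[1,2]}^{[2,3]}-x_{33}\det Y_{[1,2]}^{\{1,3\}}$.

\subsection{A nonoriented pair for $n=5$}
Let $\gamma_r$ be the map $1\mapsto4$, $2\mapsto3$, and let $\bg^c$ be trivial. The $g$-variables are the standard ones, and the marked variables are $g_{21}$ and $g_{31}$. For a set $J$ of three columns, put
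\[
Q_J:=y_{35}\det X_{\{3,4,5\}}^J-y_{45}\det X_{\{2,4,5\}}^J+y_{55}\det X_{\{1,4,5\}}^J.
\]
Then $h_{35}=Q_{[1,3]}$ and $h_{45}=y_{45}\det X_{[2,5]}^{[1,4]}-y_{55}\det X_{\{1,3,4,5\}}^{[1,4]}$. The exchange relation at $g_{31}$ is $g_{31}g_{31}'=g_{42}h_{45}+g_{32}h_{35}$, and $g_{31}'=Q_{[2,4]}$.

\end{document}
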